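\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[2]{\langle#1,#2\rangle}

\title{A short proof of the smallest singular value bound\\
for low-rank Gaussian perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shah and Silwal proved that if an $n\times n$ matrix $M$ has rank $n-k$ and $U,V$ are independent $n\times k$ Gaussian matrices, then $M+UV^T$ is rarely close to singular. We give a short proof of their theorem from first principles. The system $(M+UV^T)x=g$, with $g$ Gaussian, splits into three equations. Each gives a one-line moment estimate, and Markov's inequality finishes the proof. No block inversion formula or tail bound for random matrices is used. The argument also removes the exponential error term and the restriction $k\le n/2$, and it gives the optimal scale for every $M$. We recover the complex and symmetric versions of the theorem as well.
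\end{abstract}

\section{Introduction}
In smoothed analysis \cite{ST}, one asks whether a bad input remains bad after random noise is added to it. For a matrix $M$ with singular values $s_1(M)\ge\cdots\ge s_n(M)$, the usual measure of badness is the condition number $s_1(M)/s_n(M)$. The triangle inequality controls the effect of noise on the numerator, so the problem is to keep the denominator away from zero. For a dense Gaussian matrix $G$, Sankar, Spielman and Teng \cite{SST} proved that $\p(s_n(M+G)\le t)\le C\sqrt n\,t$. The main theorem of Shah and Silwal is a counterpart for noise of the least rank that can make $M$ invertible.

\begin{theorem}[Theorem 3.1 in \cite{SS}]\label{thm:SS}
There are absolute constants $C_1,\dots,C_5>0$ with the following property. Suppose $M\in\R^{n\times n}$ has rank $n-k$, where $1\le k\le n/2$, and all entries of $U,V\in\R^{n\times k}$ are independent $\N(0,1)$ variables. For $0<t_1\le C_4$ and $t_2\ge C_5$, put
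\begin{equation}\label{eq:tau}
\tau=\frac{t_1^2}{k}\min\left(\frac12,\ \frac{s_{n-k}(M)}{4\,t_2^2\,(n-k)}\right).
\end{equation}
Then $\p\left(s_n(M+UV^T)\le\tau\right)\le C_1t_1+C_2\exp(-C_3t_2^2n)$.
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem \ref{thm:SS}.

\subsection{Our results}
Our argument naturally proves a stronger statement, in which $M$ enters through the quantity
\begin{equation}\label{eq:K}
K=\sqrt k+kf,\qquad\text{where}\quad f=\Big(\sum_{i=1}^{n-k}s_i(M)^{-2}\Big)^{1/2}.
\end{equation}

\begin{theorem}[Theorem \ref{thm:main} as a tail bound]\label{thm:tail}
Let $M,U,V$ be as in Theorem \ref{thm:SS}, but allow any $1\le k<n$. For every $\eps>0$,
\[
\p\left(s_n(M+UV^T)\le\eps/K\right)\le15\sqrt\eps.
\]
\end{theorem}

This gives Theorem \ref{thm:SS} with $15t_1$ as the entire right-hand side, for all $t_1>0$ and $t_2\ge1$. It also improves the threshold. For example, if $s_{n-k}(M)=1$, Theorem \ref{thm:SS} bounds $s_n(M+UV^T)$ below at scale $1/(kn)$, and Theorem \ref{thm:tail} does so at scale $1/(k\sqrt n)$ or better.

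The complete proof consists of Lemma \ref{lem:rules} and the proof of Theorem \ref{thm:main}, followed by Markov's inequality. Sections \ref{sec:variants} and \ref{sec:sharp} are not needed for it. They treat complex and symmetric noise and show that the scale $1/K$ cannot be improved for any $M$.

\subsection{Previous techniques and our approach}
The proof in \cite{SS} makes $M$ diagonal, inverts $M+UV^T$ with the Schur complement formula, and bounds the four blocks of the inverse by extreme singular values of four submatrices of $U$ and $V$. It then quotes two theorems on Gaussian matrices: a lower tail bound for the smallest singular value, and an exponential upper tail bound for the largest. A union bound combines them. The two theorems are the source of the two parameters $t_1,t_2$. Other forms of the deterministic step are available from earlier work \cite{PQZ,SGG}, but they lead to the same singular values, which must still be estimated.

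We also make $M$ diagonal. After that we follow a single vector, the solution of $(M+UV^T)x=g$. When this system is solved by substitution, each Gaussian block acts just once, on a vector that is \emph{independent} of it. We therefore never need to know what a block does to its worst vector, which is what the two quoted theorems describe. Its effect on one independent vector can be read off from rotational invariance.

\subsection{Why take a square root?}
We measure a random vector $z$ by $\E\|z\|^{1/2}$. The mean would not do: already for $k=1$, solving the system involves dividing by a Gaussian variable, whose reciprocal is not integrable. The half moment is finite, it obeys the triangle inequality, and it is multiplicative over independent scalar factors. So estimates can be chained without setting aside any bad events. Markov's inequality then produces the factor $\sqrt\eps$, which is exactly the relation between $t_1^2$ and $t_1$ in Theorem \ref{thm:SS}.

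\subsection{Related works}
\paragraph{Rank-completing perturbations.} Before \cite{SS}, Pan and his coauthors studied the conditioning of $M+UV^T$ for Gaussian $U,V$ under the name of additive preprocessing \cite{PQZ,PZ}. Explicit inverses for updates that increase the rank appear in the work of Riedel \cite{Riedel} and of Sifuentes, Gimbutas and Greengard \cite{SGG}. Solving our equations \eqref{eq:three} symbolically reproduces the inverse in \cite{SGG}, so we claim no novelty for the algebra. Our contribution is to take moments equation by equation. For cheap perturbations that are not of low rank, see the recent paper \cite{CDDR}.

\paragraph{Probabilistic ideas.} Testing an inverse on a Gaussian vector, and computing $\|G^{-1}e_1\|$ from a normal vector, are the two steps of the argument of Sankar, Spielman and Teng \cite{SST}. They appear, with proofs, as parts (a) and (c) of Lemma \ref{lem:rules}. Fractional moments of an inverse are familiar from the work of Aizenman and Molchanov \cite{AM}. Conditioning on one block of a Gaussian matrix so that the other contributes only a Frobenius norm is a step in the analysis of the randomized SVD by Halko, Martinsson and Tropp \cite{HMT}.

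\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_F$ for the Frobenius norm. A vector or matrix is \emph{Gaussian} if its entries are independent $\N(0,1)$ variables, and $\gamma$ denotes a single such variable. If $T$ is a vector or matrix with $n$ rows, then $T_0$ consists of its first $k$ rows and $T_1$ of the remaining $n-k$. For a random vector $z$ we set
\[
\mu(z)=\E\|z\|^{1/2}.
\]
Since $\sqrt{a+b}\le\sqrt a+\sqrt b$, we have $\mu(z+z')\le\mu(z)+\mu(z')$ whatever the joint law of $z$ and $z'$.

\section{Preliminaries}
Multiplying a Gaussian matrix by a fixed orthogonal matrix does not change its law. A square Gaussian matrix is almost surely invertible, because its determinant is a nonzero polynomial in the entries. Beyond these facts we need one lemma.

\begin{lemma}\label{lem:rules}
Let $B$ be a fixed matrix, $g$ a Gaussian vector, $G$ a Gaussian matrix, and $b$ a random vector independent of $G$. Whenever the dimensions match,
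\begin{enumerate}[\upshape(a)]
\item $\frac23\|B\|^{1/2}\le\mu(Bg)\le\|B\|_F^{1/2}$;
\item $\mu(BGb)\le\|B\|_F^{1/2}\,\mu(b)$;
\item $\mu(G^{-1}b)\le2\,\mu(b)$ if $G$ is square.
\end{enumerate}
\end{lemma}
\begin{proof}
The density of $|\gamma|$ is less than $1$, so $|\gamma|$ stochastically dominates a uniform variable on $[0,1]$. Hence $\E|\gamma|^{1/2}\ge2/3$ and $\E|\gamma|^{-1/2}\le2$.

(a) The component of $Bg$ along a top left singular vector of $B$ is distributed as $\|B\|\gamma$, which gives the lower bound. The upper bound is Jensen's inequality, since $\E\|Bg\|^2=\|B\|_F^2$.

(b) Given $b$, the vector $Gb$ is distributed as $\|b\|g$. Apply (a).

(c) Condition on $b$. By scaling and rotational invariance we may take $b=e_1$. Let $r$ be the first row of $G$. Condition on the other rows, and fix a unit vector $w$ orthogonal to them. Then $Gw=\inr rw e_1$, so $\|G^{-1}e_1\|=1/|\inr rw|$, and $\inr rw$ is distributed as $\gamma$.
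\end{proof}

\section{Proof of main theorems}
\begin{theorem}\label{thm:main}
Let $1\le k<n$, let $M\in\R^{n\times n}$ have rank $n-k$, and let $U,V$ be independent $n\times k$ Gaussian matrices. With $K$ as in \eqref{eq:K},
\[
\E\left[s_n(M+UV^T)^{-1/2}\right]\le15\sqrt K.
\]
\end{theorem}
\begin{proof}
By the singular value decomposition and the rotational invariance of $U$ and $V$, we may assume that $M=\left[\begin{smallmatrix}0&0\\0&D\end{smallmatrix}\right]$ with $D=\operatorname{diag}(s_1(M),\dots,s_{n-k}(M))$. Note that $\|D^{-1}\|_F=f$. Let $A=M+UV^T$. If $Ax=g$ and $y=V^Tx$, then
\begin{equation}\label{eq:three}
U_0\,y=g_0,\qquad D\,x_1=g_1-U_1y,\qquad V_0^Tx_0=y-V_1^Tx_1.
\end{equation}
The first two equations are the two blocks of $Mx+Uy=g$, and the third is the definition of $y$. Almost surely $U_0$ and $V_0$ are invertible. Then \eqref{eq:three} determines $y$, $x_1$ and $x_0$ in turn from $g$, so $A$ is invertible too.

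Now let $g$ be Gaussian and independent of $U,V$, and let $x=A^{-1}g$. By \eqref{eq:three}, the vector $y$ is a function of $(g,U_0)$, and $x_1$ is a function of $(g,U_0,U_1)$. Thus $U_1$ is independent of $y$, $V_1$ is independent of $x_1$, and $V_0$ is independent of $y-V_1^Tx_1$. Applying Lemma \ref{lem:rules} to the three equations, with $B=I_k$ or $B=D^{-1}$, we get
\begin{alignat*}{2}
\mu(y)&\le2\,\mu(g_0)&&\le2k^{1/4},\\
\mu(x_1)&\le f^{1/2}\big(1+\mu(y)\big)&&\le3k^{1/4}f^{1/2},\\
\mu(x_0)&\le2\big(\mu(y)+k^{1/4}\mu(x_1)\big)&&\le4k^{1/4}+6(kf)^{1/2}.
\end{alignat*}
The lower bound in Lemma \ref{lem:rules}(a), applied to $B=A^{-1}$ conditionally on $A$, now gives
\[
\tfrac23\,\E\|A^{-1}\|^{1/2}\le\mu(x)\le\mu(x_0)+\mu(x_1)\le4k^{1/4}+9(kf)^{1/2}\le10\sqrt K,
\]
where the last step is Cauchy--Schwarz. Since $\|A^{-1}\|=1/s_n(A)$, we are done.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:tail} and \ref{thm:SS}]
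Theorem \ref{thm:tail} is Markov's inequality for $s_n(A)^{-1/2}$. Since $f\le\sqrt{n-k}/s_{n-k}(M)$, the threshold \eqref{eq:tau} satisfies
\begin{equation}\label{eq:compare}
\sqrt k\,\tau\le\frac{t_1^2}{2}\qquad\text{and}\qquad kf\tau\le\frac{t_1^2}{4t_2^2}.
\end{equation}
For $t_2\ge1$ it follows that $\tau\le t_1^2/K$, and so $\p(s_n(A)\le\tau)\le15t_1$.
\end{proof}

\subsection{Complex and symmetric perturbations}\label{sec:variants}
Shah and Silwal give two variants of their theorem \cite[Theorem 3.3 and Remark 3.4]{SS}. Both follow from \eqref{eq:three}, again with no exponential term. We keep the notation of the proof above.

\begin{theorem}\label{thm:complex}
Suppose instead that $U,V$ are complex, and that the real and imaginary parts of their entries are independent $\N(0,1/2)$ variables. Then $\p(s_n(A)\le\tau)\le2t_1^2$ for all $t_1>0$ and $t_2\ge4$.
\end{theorem}
\begin{proof}
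Take $g$ and $\gamma$ complex as well. Now $|\gamma|^2$ is exponential with mean $1$, so $\E|\gamma|=\sqrt\pi/2$ and $\E|\gamma|^{-1}=\sqrt\pi$. We may therefore work with $\mu(z)=\E\|z\|$. Lemma \ref{lem:rules} holds by the same proof, with the exponents $1/2$ removed and with these two constants in place of $2/3$ and $2$. The three estimates become
\[
\mu(y)\le\sqrt{\pi k},\qquad\mu(x_1)\le(1+\sqrt{\pi k})f,\qquad\mu(x_0)\le\pi\sqrt k+\sqrt{\pi k}\,\mu(x_1).
\]
Hence $\E\|A^{-1}\|\le\frac2{\sqrt\pi}\big(\pi\sqrt k+(1+\sqrt{\pi k})^2f\big)\le3.6\sqrt k+9kf$. By Markov's inequality and \eqref{eq:compare}, the probability is at most $(1.8+9/64)t_1^2\le 2t_1^2$.
\end{proof}

When $U=V$ the third equation reuses the randomness of the first two. Here we do take a union bound, as in \cite{SS}.

\begin{theorem}\label{thm:symmetric}
Suppose that $U$ and $V$ are each real Gaussian, with any joint law (for example $U=V$). Then $\p(s_n(A)\le\tau)\le16t_1$ for all $0<t_1\le1$ and $t_2\ge2$.
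\end{theorem}
\begin{proof}
Making $M$ diagonal leaves each of $U,V$ Gaussian. Let $h\in\R^k$, $h'\in\R^{n-k}$ and $\gamma$ be Gaussian, independent of each other and of $U,V$. The proof of Lemma \ref{lem:rules} shows that $\|U_0^{-1}h\|$ is distributed as $\|h\|/|\gamma|$, and $\|U_1U_0^{-1}h\|$ as $\|h'\|\|h\|/|\gamma|$. Since $\p(|\gamma|\le s)\le s$, these reach a level $T$ with probability at most $\sqrt k/T$ and $\sqrt{k(n-k)}/T$ respectively. Since $\p(|\gamma|\ge1)>1/4$, the proof of part (a) also gives $\p(\|B\|\ge T)\le4\,\p(\|Bh\|\ge T)$ for any $B$ independent of $h$.

Put $\rho=\sqrt{k(n-k)}/t_1\ge1$. We conclude that, outside an event of probability at most $16t_1$,
\[
\|U_0^{-1}\|,\ \|V_0^{-1}\|\le\sqrt k/t_1\qquad\text{and}\qquad\|U_1U_0^{-1}\|,\ \|V_1V_0^{-1}\|\le\rho.
\]
For every unit vector $g$, the equations \eqref{eq:three} then give $\|x_1\|\le2\rho/s_{n-k}(M)$ and $\|x_0\|\le k/t_1^2+\rho\|x_1\|$. Therefore
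\[
\tau\|A^{-1}\|\le\tau\left(\frac k{t_1^2}+\frac{4\rho^2}{s_{n-k}(M)}\right)\le\frac12+\frac1{t_2^2}<1.\qedhere
\]
\end{proof}

\subsection{Sharpness}\label{sec:sharp}
We return to independent real $U$ and $V$.

\begin{remark}
The scale $1/K$ is optimal for every $M$: there are absolute constants $C,c>0$ such that $\p(s_n(A)\le C/K)\ge c$.
\end{remark}
\begin{proof}
This is the only place where we quote a result on random matrices. By \cite{RV}, there are absolute constants $L,c_0>0$ such that a $k\times k$ Gaussian matrix $G$ satisfies $\p(s_k(G)\le L/\sqrt k)\ge c_0$ for every $k$.

Let $u$ and $v$ be unit right singular vectors for $s_k(U_0)$ and $s_k(V_0)$, with independent random signs. By rotational invariance they are uniform on the sphere, and independent of each other and of these two singular values. Solve \eqref{eq:three} with $g_0=U_0u$ and $g_1=0$. Then $y=u$, and the third equation gives
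\[
\inr{V_0v}{x_0}=Z,\qquad\text{where}\quad Z=\inr vu+\inr{V_1v}{D^{-1}U_1u}.
\]
Hence $s_n(A)\le\|g\|/\|x_0\|\le s_k(U_0)s_k(V_0)/|Z|$. Given $U_0,V_0,u,v$, the vectors $U_1u$ and $V_1v$ are independent and Gaussian. So the two summands of $Z$ are symmetric and independent, and $Z$ is independent of $(s_k(U_0),s_k(V_0))$. The summands have second moments $1/k$ and $f^2$, and fourth moments at most $3/k^2$ and $9f^4$. Thus $\E Z^2=1/k+f^2\ge K^2/(2k^2)$ and $\E Z^4\le9(\E Z^2)^2$. The Paley--Zygmund inequality gives $\p(|Z|\ge K/(2k))\ge1/36$. Altogether, $s_n(A)\le2L^2/K$ with probability at least $c_0^2/36$.
\end{proof}

\end{document}
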